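\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{\textsc{Large Prime Divisors of Critical $L$-values\\ of Level One Eigenforms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every cuspidal eigenform of level one and sufficiently large weight $w$ has critical $L$-values divisible by primes much larger than $w$. There are at least $cw\log\log w/\log w$ such primes, and almost every critical value is divisible by one of them. The same holds for the symmetric square $L$-function. These are the primes modulo which congruences of Harder type and of Kurokawa-Mizumoto type are expected. It follows that the divisibility required in Harder's conjecture occurs for every eigenform of large weight, and for almost every weight of Siegel modular forms of genus two. The proof shows that many of the critical values are multiplicatively independent, using the Euler product and a log-free zero density estimate.
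\end{abstract}

\section{Introduction}
A prime dividing a special value of an $L$-function is expected to give a congruence between an Eisenstein series and a cusp form, and hence an element of a Selmer group. The basic example is that of the irregular primes. They divide values of the Riemann zeta function, and Ribet \cite{Rib} used the resulting congruences to construct unramified extensions of cyclotomic fields. Jensen proved in 1915 that there are infinitely many irregular primes, so Ribet's theorem has infinitely many instances.

The next case is that of a cusp form. Let $w$ be even and let $H_w$ be the set of normalized cuspidal eigenforms $f=\sum a_f(n)e^{2\pi inz}$ of weight $w$ for $\mathrm{SL}_2(\Z)$. Write $w=j+2k-2$ with $j>0$ even, and suppose that a large prime $\p$ of the Hecke field $\Q(f)$ divides the algebraic part of $L(f,j+k)$. Harder \cite{Har} conjectured that there is then a cuspidal Siegel eigenform of genus two, level one and weight $\det^k\otimes\Sym^j$ whose eigenvalue at each prime $q$ is congruent to
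$$a_f(q)+q^{k-2}+q^{j+k-1}$$
modulo a prime above $\p$. Here ``large'' is usually taken to mean that the residue characteristic exceeds $w$. Similarly, if $w=j+k$ with $j,k$ even, then large prime divisors of $L(\Sym^2f,j+2k-2)$ should give congruences with the eigenvalues $a_f(q)(1+q^{k-2})$ of a Klingen-Eisenstein series. These go back to Kurokawa \cite{Kur} and Mizumoto \cite{Miz}. We refer to \cite{BD} for the general conjecture.

This paper concerns the analogue of Jensen's theorem: do such primes exist? The first one for $L(f,s)$ is $41$, in weight $22$, and further examples have been found by computation (\cite{vdG}, \cite{GRS}). To our knowledge it was not known that there are infinitely many. We show that every eigenform of large weight has them.

We first fix the meaning of divisibility. Put $L_1(f,t)=L(f,t)$ and $L_2(f,t)=L(\Sym^2f,t)$, and consider the following sets of critical points:
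$$\T_1=\{t\in\Z: w/2+2\leq t\leq w-4\},\qquad \T_2=\{t\in2\Z: w+2\leq t\leq 2w-4\}.$$
For $\nu\in\{1,2\}$ let $\ell_\nu(f,t)=\pi^{-\nu t}L_\nu(f,t)$. If $t,t'\in\T_\nu$ have the same parity, then $\ell_\nu(f,t)/\ell_\nu(f,t')\in\Q(f)^\times$ by results of Manin \cite{Man} and Zagier \cite{Zag} (see also Corollary \ref{height}). We say that a prime $\p$ of $\Q(f)$ \emph{divides} $L_\nu(f,t)$ if:
\begin{itemize}
\item there is a $t'\in\T_\nu$ with $t'\equiv t\pmod 2$ and $\ord_\p\big(\ell_\nu(f,t)/\ell_\nu(f,t')\big)>0$.
\end{itemize}
Such a prime divides the algebraic part of $L_\nu(f,t)$ for \emph{every} choice of period that makes these critical values $\p$-integral. The usual Gamma factors are units at primes above $p>2w$, so including them changes nothing for the primes we find. We have left out the points at the edge of the critical range on purpose: prime divisors of the Bernoulli number $B_w$ occur in the denominators there, and would give uninteresting examples.

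Our first theorem counts the large primes attached to one form.

\begin{theorem}\label{T1}
There are absolute constants $c>0$ and $w_0$ with the following property. Let $w\geq w_0$, $f\in H_w$ and $\nu\in\{1,2\}$. Then there are at least
$$c\,\frac{w\log\log w}{\log w}$$
rational primes $p$ such that
\begin{itemize}
\item[(a)] $p>c\,w\log\log w$;
\item[(b)] some prime of $\Q(f)$ above $p$ divides $L_\nu(f,t)$ for some $t\in\T_\nu$.
\end{itemize}
\end{theorem}

The second theorem says that large primes occur at almost every critical point.

\begin{theorem}\label{T2}
Let $y(w)=o(w\log\log w)$ and $\nu\in\{1,2\}$. For $f\in H_w$, the number of $t\in\T_\nu$ such that $L_\nu(f,t)$ has no prime divisor of residue characteristic greater than $y(w)$ is $o(w)$ as $w\to\infty$, uniformly in $f$.
\end{theorem}

Both theorems are unconditional. In particular we assume nothing about the degree of $\Q(f)$. In terms of Siegel modular forms we get the following.

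\begin{corollary}\label{C}
Consider the pairs $(j,k)$ with $j\geq2$ even, $k\geq3$ and $w=j+2k-2\leq X$. For all but $o(X^2)$ of them, there are an $f\in H_w$ and a prime of $\Q(f)$ of residue characteristic greater than $2w$ which divides $L(f,j+k)$.
\end{corollary}

Earlier work on these conjectures has mostly taken the prime as given and looked for the congruence. Harder's example modulo $41$ was proved by Chenevier and Lannes \cite{CL}, and further cases are in \cite{ACIKY} and \cite{KT}. For Klingen-Eisenstein series see \cite{KM}. For the symmetric square, Dummigan \cite{Dum} found one systematic source of large primes: when $w\equiv2\pmod4$, divisors of $B_w$ appear at the single point $t=3w/2-1$.

For irregular primes there are quantitative forms of Jensen's theorem, due to Luca, Pizarro-Madariaga and Pomerance \cite{LPP}; see also the recent preprint \cite{Irr}. The classical argument (see \cite{Car}) uses Kummer's congruences to keep a given finite set of primes out of a Bernoulli numerator. It does not carry over to our situation. The set of primes to be avoided grows with $w$, and we know no useful bound for the powers to which they divide a critical value.

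We now describe the proof. Let $\Orb$ be the Galois orbit of $f$ and put $X=\sum_{g\in\Orb}\log L_\nu(g,t)$. There are three steps.

(1) Suppose that the critical values at a set $A$ of points have all their prime divisors above a finite set $S$. Taking norms, we write each $X(t)$, $t\in A$, as an integral linear combination of $|S|+2$ fixed real numbers. The Rankin-Selberg method shows that the coefficients are at most $w^5$. This very weak bound is all that we need to know about the small primes.

(2) By the Euler product, $X$ is a Dirichlet series. We show that one of its coefficients, with index between $(\log w)^{1/4}$ and $w^\delta$, is not zero. For the symmetric square this follows from a trigonometric inequality. For $L(f,s)$ we use Newton's identities when $\Orb$ is small, and a zero density estimate when $\Orb$ is large.

(3) We combine values of $X$ at nearby points of $A$ so as to remove the terms with index below $(\log w)^{1/4}$. The resulting real numbers decrease very quickly, so that their small integral combinations are all distinct. Comparing the number of combinations with (1) bounds $|A|$ in terms of $|S|$.

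The use of an accurate archimedean approximation to get multiplicative independence is not new. Schinzel and Wirsing \cite{SW} used it for the partition function, and \cite{LPP} exploits Euler's formula for $\zeta(2n)$. Step (3) is a pigeonhole argument in the spirit of the linear independence criteria of Siegel and Nesterenko \cite{Nes}. What has to be done here is to make such an argument work inside the finite critical range of one form, whose Hecke field and Satake parameters are unknown.

\begin{remark}
We prove the existence of the primes, and not the conjectured congruences. Some versions of Harder's conjecture put further conditions on $\p$, for instance that it be ordinary or non-Eisenstein, and our method gives no control over these. In \cite{ACIKY} the value $L(f,j+k)$ is normalized by dividing by one particular value near the centre. Our primes satisfy that form of the hypothesis when they do not also divide the chosen value, which we cannot guarantee.
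\end{remark}

In Section \ref{S2} we collect the results that we quote. Steps (1), (2) and (3) are prepared in Sections \ref{S3}, \ref{S4} and \ref{S5}, and Section \ref{S6} puts them together.

\section{Background}\label{S2}
Throughout, $w$ is a large even integer, and $p,q$ denote rational primes. Implied constants are absolute unless a subscript says otherwise. We put
$$L=\log w,\qquad m=\lceil L^{1/4}\rceil.$$

\subsection{Eigenforms and Euler Products}
Let $d=|H_w|$. Then $d\leq w/12$, and a cusp form of weight $w$ is determined by its first $d$ Fourier coefficients. The $a_f(n)$ are totally real algebraic integers, and $\mathrm{Gal}(\bar\Q/\Q)$ permutes $H_w$. By Deligne's theorem \cite{Del} we can write
$$a_f(q)=q^{(w-1)/2}(\alpha_{f,q}+\alpha_{f,q}^{-1}),\qquad|\alpha_{f,q}|=1.$$
With $\alpha=\alpha_{f,q}$ and $i\geq1$, define
$$\gamma_1(f,q^i)=\alpha^i+\alpha^{-i},\qquad\gamma_2(f,q^i)=\alpha^{2i}+1+\alpha^{-2i}.$$
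We use the variable $s=s(t)=t-\nu(w-1)/2$. For $t\in\T_\nu$ we have $5/2\leq s\leq w$, so $L_\nu(f,t)>0$ and
\begin{equation}\label{euler}
\log L_\nu(f,t)=\sum_q\sum_{i\geq1}\frac{\gamma_\nu(f,q^i)}{i}\,q^{-is}.
\end{equation}

\subsection{Rankin-Selberg Formulas}
Let $\langle g,h\rangle=\int_{\mathrm{SL}_2(\Z)\backslash\mathfrak{H}}g\bar h\,y^{w-2}dx\,dy$. For even $a\geq4$ let
$$G_a=-\frac{B_a}{2a}+\sum_{n\geq1}\sigma_{a-1}(n)e^{2\pi inz},\qquad E_a=-\frac{2a}{B_a}G_a.$$
We write $g'$ for $(2\pi i)^{-1}dg/dz$.

Let $t\in\T_1$, and let $\epsilon\in\{0,1\}$ have the parity of $t$. Put $a=w-t-\epsilon$ and $b=t-\epsilon$. These are even, $a\geq4$ and $b\geq a+4$. Define a modular form of weight $w$ by
$$P_t=\begin{cases}G_aE_b&\text{if }\epsilon=0,\\ G_a'E_b-\frac abG_aE_b'&\text{if }\epsilon=1.\end{cases}$$
Unfolding $E_b$ gives the formula of Rankin and Zagier \cite[Proposition 6]{Zag}: for $f\in H_w$,
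\begin{equation}\label{rankin}
\langle P_t,f\rangle=\frac{(w-2)!}{(4\pi)^{w-1}}\sum_{n\geq1}\frac{a_f(n)\sigma_{a-1}(n)}{n^{w-1-\epsilon}}
=\frac{(w-2)!}{(4\pi)^{w-1}}\cdot\frac{L(f,w-1-\epsilon)L(f,t)}{\zeta(b)}.
\end{equation}

Next let $t\in\T_2$ and $r=t-w+1$, so that $r$ is odd and $3\leq r\leq w-3$. Let $p_{w,r}(u,n)$ be the coefficient of $x^{w-r-1}$ in $(1-ux+nx^2)^{-r}$. Cohen's numbers are defined by $H(r,0)=\zeta(1-2r)$ and
$$H(r,|D|h^2)=L(1-r,\chi_D)\sum_{e\mid h}\mu(e)\chi_D(e)e^{r-1}\sigma_{2r-1}(h/e)$$
for a fundamental discriminant $D<0$ and $h\geq1$. By \cite[Theorem 2]{Zag} the series
$$C_{w,r}=\sum_{n\geq1}\Big(\sum_{u^2\leq4n}p_{w,r}(u,n)H(r,4n-u^2)\Big)e^{2\pi inz}$$
is a cusp form of weight $w$, and for $f\in H_w$,
\begin{equation}\label{zagier}
\langle C_{w,r},f\rangle=-\frac{(r+w-2)!\,(w-2)!}{4^{r+w-2}(w-r-1)!}\cdot\frac{L(\Sym^2f,t)}{\pi^{2t-w+1}}.
\end{equation}

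\subsection{Zeros of Symmetric Square $L$-functions}
Put $D_f(z)=L(\Sym^2f,z+w-1)$. The function $\Gamma_{\mathbb{R}}(z+1)\Gamma_{\mathbb{C}}(z+w-1)D_f(z)$ is entire of order one and invariant under $z\mapsto1-z$. We call its zeros $\rho$ the non-trivial zeros of $D_f$.

A form of level one has no complex multiplication. So by Gelbart and Jacquet \cite{GJ}, $D_f$ is the $L$-function of a cuspidal automorphic representation of $\mathrm{GL}_3/\Q$. It has trivial central character and analytic conductor $O(w^2)$. Two forms with the same lift are twists of each other \cite[Theorem 4.1.2]{Ram}, so distinct $f\in H_w$ have distinct lifts.

We use the following log-free estimate of Brumley, Thorner and Zaman \cite[Theorem 1.3]{BTZ}, which is unconditional for $\mathrm{GL}_3$; see also \cite{HT}.

\begin{theorem}\label{density}
There is an absolute constant $c_0$ such that for $Q,T\geq1$ and $1/2\leq\sigma\leq1$,
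$$\sum_\Pi\#\{\rho:L(\Pi,\rho)=0,\ \re\,\rho>\sigma,\ |\mathrm{Im}\,\rho|\leq T\}\ll(QT)^{c_0(1-\sigma)}.$$
Here $\Pi$ runs over the cuspidal automorphic representations of $\mathrm{GL}_3/\Q$ with trivial central character and analytic conductor at most $Q$, and zeros are counted with multiplicity.
\end{theorem}

\section{Heights of Critical Values}\label{S3}
\begin{proposition}\label{forms}
Let $\nu\in\{1,2\}$ and $t\in\T_\nu$. There is a cusp form $F_t=\sum_{f\in H_w}\kappa_f(t)f$ such that:
\begin{itemize}
\item[(i)] $\kappa_f(t)=\Omega_f\,\ell_\nu(f,t)$, where $\Omega_f>0$ depends only on $f$, $\nu$ and the parity of $t$;
\item[(ii)] for some positive integer $\beta\leq e^{O(w\log w)}$, the first $d$ Fourier coefficients of $\beta F_t$ are integers of absolute value at most $e^{O(w\log w)}$.
\end{itemize}
\end{proposition}
\begin{proof}
By Euler's formula and the theorem of von Staudt and Clausen, for $i\leq 2w$ the number $B_i$ has absolute value at most $e^{O(w\log w)}$ and denominator dividing $(i+1)!$.

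For $\nu=1$ take
$$F_t=\frac{\zeta(b)}{\pi^b}\big(P_t-a_0E_w\big),$$
where $a_0$ is the constant term of $P_t$. Since $E_w$ is orthogonal to cusp forms, (\ref{rankin}) gives (i) with
$$\Omega_f=\frac{(w-2)!\,\pi^\epsilon L(f,w-1-\epsilon)}{(4\pi)^{w-1}\langle f,f\rangle}.$$
The rational number $\zeta(b)/\pi^b$ has numerator and denominator at most $e^{O(w\log w)}$. Each of $G_a$, $E_b$, $E_w$ has integral coefficients after multiplication by a positive integer of this size, and its coefficients of index at most $d$ are then of this size too. This gives (ii).

For $\nu=2$ let $F_t$ be $C_{w,r}$ divided by the rational factor in (\ref{zagier}). Then (i) holds with $\Omega_f=\pi^{w-1}/\langle f,f\rangle$. Let $n\leq d$ and $u^2\leq4n$. The integer $p_{w,r}(u,n)$ is bounded in absolute value by the coefficient of $x^{w-r-1}$ in $(1-\sqrt n\,x)^{-2r}$, hence by $e^{O(w\log w)}$. The discriminants that occur have $|D|\leq4d<w$. We have $\zeta(1-2r)=-B_{2r}/2r$ and
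$$L(1-r,\chi_D)=-\frac{|D|^{r-1}}{r}\sum_{i=1}^{|D|}\chi_D(i)B_r(i/|D|).$$
So all the $H(r,4n-u^2)$ have absolute value at most $e^{O(w\log w)}$ and denominator dividing $((2w)!)^3$. This gives (ii).
\end{proof}

\begin{corollary}\label{height}
We have $\sigma(\kappa_f(t))=\kappa_{f^\sigma}(t)$ for all $\sigma\in\mathrm{Gal}(\bar\Q/\Q)$, and in particular $\kappa_f(t)\in\Q(f)$. Let $\Orb$ be the Galois orbit of $f$ and
$$R(t)=\mathrm{Nm}_{\Q(f)/\Q}\,\kappa_f(t)=\prod_{g\in\Orb}\kappa_g(t).$$
If $w$ is large, then $|\ord_pR(t)|\leq w^4$ for every $p$.
\end{corollary}
\begin{proof}
The $d\times d$ matrix $\mathbf{A}=(a_g(n))_{1\leq n\leq d,\,g\in H_w}$ is invertible. It takes the vector $(\kappa_g(t))_g$ to the vector of the first $d$ coefficients of $F_t$, which is rational. The Galois group permutes the columns of $\mathbf{A}$. This proves the first assertion, and shows that $\Delta=(\det\mathbf{A})^2$ is a non-zero rational integer.

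The entries of $\mathbf{A}$ are algebraic integers of absolute value at most $w^w$. Hence $|\Delta|\leq e^{O(w^2\log w)}$. By Cramer's rule each $\beta\Delta\kappa_g(t)$ is an algebraic integer satisfying the same bound. Therefore $(\beta\Delta)^{|\Orb|}$ and $(\beta\Delta)^{|\Orb|}R(t)$ are non-zero rational integers of absolute value at most $e^{O(w^3\log w)}$. The second assertion follows.
\end{proof}

\section{Non-vanishing of Dirichlet Coefficients}\label{S4}
Fix $\nu$ and a Galois orbit $\Orb\subseteq H_w$. By (\ref{euler}),
\begin{equation}\label{X}
X(s):=\sum_{g\in\Orb}\log L_\nu(g,t)=\sum_{n\geq2}c_nn^{-s},\qquad c_{q^i}=\frac1i\sum_{g\in\Orb}\gamma_\nu(g,q^i),
\end{equation}
and $c_n=0$ if $n$ is not a prime power. The $c_n$ are real and $|c_n|\leq3d\leq w$. We need a lower bound for one of them.

\subsection{Sums over Small Primes}
Fix a smooth function $\varphi\geq0$ supported in $[1,2]$ with integral $1$. Let $0<\delta\leq1$, and put $x=w^{\delta/4}$ and $U=\log x$. Write $-D_f'/D_f(z)=\sum\Lambda_f(n)n^{-z}$, so that $\Lambda_f(q^i)=\gamma_2(f,q^i)\log q$. Define
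$$W_f=\frac1U\sum_{n\geq2}\frac{\Lambda_f(n)}{n}\,\varphi\Big(\frac{\log n}{U}\Big).$$
The next lemma is a standard kind of consequence of a log-free density estimate.

\begin{lemma}\label{W}
If $w$ is large in terms of $\delta$, then $\sum_{f\in\Orb}|W_f|\leq\frac12|\Orb|+O_\delta(1)$.
\end{lemma}
\begin{proof}
Let $\Phi(z)=\int\varphi(u)e^{uz}du$. Integration by parts gives $\Phi(z)\ll e^{\re\,z}(1+|z|)^{-3}$ for $\re\,z\leq0$. By Laplace inversion,
$$W_f=\frac1{2\pi i}\int_{\re\,z=2}-\frac{D_f'}{D_f}(z)\,\Phi(U(z-1))\,dz.$$
Move the line of integration to $\re\,z=-1/2$. We cross no trivial zeros, and on the new line the functional equation gives $D_f'/D_f(z)\ll\log(w+|z|)$. Thus
\begin{equation}\label{explicit}
W_f=-\sum_\rho\Phi(U(\rho-1))+O(x^{-3/2}L),
\end{equation}
where $\rho$ runs over the non-trivial zeros of $D_f$.

For $R>0$, the Hadamard factorization \cite[Theorem 5.6]{IK} and the bound $|\gamma_2|\leq3$ give
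$$\sum_\rho\re\frac1{1+R-\rho}\ll\frac1R+\log(w+R).$$
Every term is positive, and a zero with $|\rho-1|\leq R$ contributes at least $1/(4R)$. So there are $O(1+R\log(w+R))$ such zeros.

Let $1\leq K\leq L/2$. Summing over the regions $2^iK/L\leq|\rho-1|<2^{i+1}K/L$, we find that the zeros with $|\rho-1|\geq K/L$ contribute to (\ref{explicit}) at most
$$\ll\sum_{i\geq0}(i+1)2^iK\,(\delta2^iK)^{-3}\ll\delta^{-3}K^{-2}.$$
Choose $K=K(\delta)$ so that this contribution is at most $1/4$. For large $w$ the error term in (\ref{explicit}) is also at most $1/4$.

Each zero with $|\rho-1|<K/L$ contributes $O(1)$. Apply Theorem \ref{density} with $Q=O(w^2)$, $T=1$ and $\sigma=1-K/L$. It shows that the total number of such zeros, for all $f\in H_w$ together, is $e^{O(K)}=O_\delta(1)$. The lemma follows.
\end{proof}

\subsection{A Non-zero Coefficient}
\begin{proposition}\label{coefficient}
Let $0<\delta\leq1$, and let $w$ be large in terms of $\delta$. For each $\nu$ and each $\Orb$ there is an $n$ with
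$$m\leq n\leq w^\delta\qquad\text{and}\qquad|c_n|\geq n^{-w}.$$
\end{proposition}
\begin{proof}
The product over $g\in\Orb$ of the Euler polynomials of $L_\nu(g,t)$ at $q$ has integer coefficients and constant term $1$. For $n=q^i$, the number $i\,c_n\,n^{\nu(w-1)/2}$ is the sum of the $i$-th powers of its reciprocal roots, so it is an integer. As $i\leq n$, it follows that $c_n=0$ or $|c_n|\geq n^{-w}$. It is therefore enough to find a non-zero $c_n$ in the given range. Choose a prime $q_0$ with $m\leq q_0\leq2m$.

Suppose $\nu=2$. With $\xi=\alpha_{g,q_0}^2$ we have
$$3\gamma_2(g,q_0)+2\gamma_2(g,q_0^2)+\gamma_2(g,q_0^3)=2+|1+\xi+\xi^2+\xi^3|^2>0.$$
Summing over $g\in\Orb$ shows that $c_n\neq0$ for one of $n=q_0,q_0^2,q_0^3$. These are at most $w^\delta$ for large $w$.

Suppose $\nu=1$, and assume that $c_n=0$ whenever $m\leq n\leq w^\delta$. For every prime $q\in[x,x^2]$ we then have $c_{q^2}=0$. Since $\gamma_2(g,q)=1+\gamma_1(g,q^2)$, this says that $\sum_{g\in\Orb}\gamma_2(g,q)=|\Orb|$. The higher prime powers contribute $o(1)$ to each $W_g$. So Mertens' formula gives
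$$\sum_{g\in\Orb}W_g=|\Orb|\Big(\frac1U\sum_q\frac{\log q}{q}\varphi\Big(\frac{\log q}{U}\Big)+o(1)\Big)=|\Orb|(1+o(1)).$$
By Lemma \ref{W} we get $|\Orb|=O_\delta(1)$. Hence $q_0^{2|\Orb|}\leq w^\delta$ for large $w$. By our assumption, the first $2|\Orb|$ power sums of the $2|\Orb|$ numbers $\alpha_{g,q_0}^{\pm1}$ all vanish. Newton's identities then show that the product of these numbers is zero. But the product is $1$, which is a contradiction.
\end{proof}

\section{Linear Independence of Values of a Dirichlet Series}\label{S5}
Modular forms play no role in this section.

\subsection{Auxiliary Polynomials}
\begin{lemma}\label{poly}
Let $m\geq3$, and let $0=e_0<e_1<\cdots<e_{m-2}\leq h$ be integers. There is a polynomial $P(x)=\sum_ju_jx^{e_j}\in\Z[x]$ such that:
\begin{itemize}
\item[(i)] $\sum_j|u_j|\leq m^{(h+1)m}$;
\item[(ii)] $P(1/n)=0$ for $n=2,\dots,m-1$;
\item[(iii)] $|P(1/n)|\geq m^{-m}$ for every integer $n\geq m$.
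\end{itemize}
\end{lemma}
\begin{proof}
Let $P(x)$ be the determinant of the square matrix with rows $(a^{h-e_j})_j$ for $a=2,\dots,m-1$, and with last row $(x^{e_j})_j$. Expanding along the last row gives (i). For $x=1/n$ with $2\leq n<m$ two rows are proportional, which gives (ii).

Let $n\geq m$. Then $n^hP(1/n)=\det(a^{h-e_j})$, where $a$ runs over $2,\dots,m-1,n$. Up to sign this is the Vandermonde determinant of these numbers times the Schur polynomial $s_\lambda(2,\dots,m-1,n)$, for a partition $\lambda$ with largest part $\lambda_1=h-m+2$. The polynomial $s_\lambda$ is symmetric, has non-negative coefficients and contains the monomial with exponent $\lambda$ \cite[Chapter I]{Mac}. Its value here is thus at least $n^{h-m+2}$. The Vandermonde determinant has absolute value at least $\prod_{a=2}^{m-1}(n-a)$. Hence
$$|P(1/n)|\geq\prod_{a=2}^{m-1}\Big(1-\frac an\Big)\geq m^{-(m-2)}.\qedhere$$
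\end{proof}

\subsection{The Counting Argument}
Recall that $L=\log w$ and $m=\lceil L^{1/4}\rceil$.

\begin{proposition}\label{count}
Let $0<\theta<1$, and let $w$ be large in terms of $\theta$. Let $X(s)=\sum_{n\geq2}c_nn^{-s}$ with real $c_n$. Let $A\subset[\theta w,w]$ be a set whose elements differ by integers. Suppose that:
\begin{itemize}
\item[(a)] $|c_n|\leq w$ for all $n$;
\item[(b)] $|c_{n_1}|\geq n_1^{-w}$ for some $n_1$ with $m\leq n_1\leq w^{\theta/10}$;
\item[(c)] there are real numbers $\omega_1,\dots,\omega_r$ such that each $X(s)$, $s\in A$, is a linear combination of them with integer coefficients of absolute value at most $w^5$.
\end{itemize}
Then, with an absolute implied constant,
$$|A|\ll\frac{rL}{\log L}+\frac{w}{L^{5/12}}.$$
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\medskip\noindent\underline{Step 1: one term dominates.} Put $N=w^{1/4}$ and $M(s)=\max_{m\leq n\leq N}|c_n|n^{-s}$. Clearly
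\begin{equation}\label{decay}
M(s')\leq m^{-(s'-s)}M(s)\qquad(s'\geq s).
\end{equation}
Let $s\in A$. By (b) we have $M(s)\geq n_1^{-2w}\geq w^{-\theta w/5}$. By (a), for large $w$,
$$\sum_{n>N}|c_n|n^{-s}\leq wN^{2-s}\leq w^{3/2-\theta w/4}\leq w^{-4}M(s).$$

Call $s\in A$ \emph{separated} if any two non-zero terms $|c_n|n^{-s}$ and $|c_{n'}|n'^{-s}$ with $m\leq n<n'\leq N$ differ by a factor of at least $w^5$. The logarithm of their ratio is a linear function of $s$ of slope $\log(n'/n)\geq1/N$. So each pair excludes at most $10LN+1$ elements of $A$. In all, at most $O(Lw^{3/4})$ elements are not separated. If $s$ is separated and $M(s)$ is attained at $n(s)$, then
\begin{equation}\label{dominant}
\sum_{n\geq m,\ n\neq n(s)}|c_n|n^{-s}\leq(Nw^{-5}+w^{-4})M(s)\leq2w^{-4}M(s).
\end{equation}

\medskip\noindent\underline{Step 2: removing the first terms.} Put $h=\lfloor L^{2/3}\rfloor$. For large $w$ we have $m^{(h+1)m}\leq w$. Call $s\in A$ \emph{crowded} if $[s,s+h]$ contains at least $m-1$ elements of $A$. An interval of length $h$ contains at most $m-2$ elements that are not crowded, since otherwise the least of them would be crowded. So at most $O(mw/h)=O(wL^{-5/12})$ elements of $A$ are not crowded.

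Let $A'$ be the set of elements that are both separated and crowded. For $s\in A'$ choose integers $0=e_0<\cdots<e_{m-2}\leq h$ with all $s+e_j\in A$. Take $P=\sum u_jx^{e_j}$ as in Lemma \ref{poly}, and put
$$Y(s)=\sum_ju_jX(s+e_j)=\sum_{n\geq m}c_nP(1/n)n^{-s}.$$
For $n\geq m$ we have $w^{-1}\leq|P(1/n)|\leq w$. Together with (\ref{dominant}) this gives
\begin{equation}\label{Y}
w^{-2}M(s)\leq|Y(s)|\leq w^2M(s).
\end{equation}
By (c), $Y(s)$ is an integral combination of the $\omega_i$ with coefficients of absolute value at most $w^6$.

\medskip\noindent\underline{Step 3: counting.} Put $G=\lceil6L/\log m\rceil$, so that $m^G\geq w^6$ and $G\ll L/\log L$. We may assume that $A'$ is not empty. Let $s_1$ be its least element, and let $s_{i+1}$ be its least element that is at least $s_i+G$. Suppose the process stops at $s_J$. Then $|A'|\leq JG$ and $J\leq w$.

By (\ref{decay}) and (\ref{Y}),
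$$0<|Y(s_{i+1})|\leq w^{-2}|Y(s_i)|.$$
It follows that the $w^J$ sums
$$\sum_{i=1}^Jd_iY(s_i),\qquad d_i\in\{0,1,\dots,w-1\},$$
are distinct. Indeed, in the difference of two of them, the first non-zero term has absolute value at least $|Y(s_i)|$, while the later terms add up to at most $w|Y(s_i)|/(w^2-1)$.

On the other hand, each sum is an integral combination of $\omega_1,\dots,\omega_r$ with coefficients of absolute value at most $w^8$. Hence $w^J\leq(2w^8+1)^r\leq w^{9r}$. So $J\leq9r$ and $|A'|\ll rL/\log L$. Adding the elements discarded in Steps 1 and 2 proves the proposition.
\end{proof}

\section{Proof of the Theorems}\label{S6}
Both theorems are consequences of the following bound.

\begin{theorem}\label{main}
Let $0<\theta<1$, and let $w$ be large in terms of $\theta$. Let $f\in H_w$ and $\nu\in\{1,2\}$, and let $S$ be any finite set of rational primes. Let $\mathcal{B}$ be the set of $t\in\T_\nu$ with $s(t)\geq\theta w$ such that every prime dividing $L_\nu(f,t)$ lies above $S$. Then, with an absolute implied constant,
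$$|\mathcal{B}|\ll\frac{|S|\log w}{\log\log w}+\frac{w}{(\log w)^{5/12}}.$$
\end{theorem}
\begin{proof}
It is enough to bound the set $\mathcal{B}'$ of elements of $\mathcal{B}$ of a given parity. We may assume it is not empty, and fix $t_0\in\mathcal{B}'$.

Let $t\in\mathcal{B}'$, and let $\p$ be a prime of $\Q(f)$ not above $S$. As $\p$ divides neither $L_\nu(f,t)$ nor $L_\nu(f,t_0)$, the ratio
$$\kappa_f(t)/\kappa_f(t_0)=\ell_\nu(f,t)/\ell_\nu(f,t_0)$$
is a unit at $\p$. Its norm $R(t)/R(t_0)$ is therefore a positive rational number composed of primes in $S$.

Let $\Orb$ be the Galois orbit of $f$, and define $X$ by (\ref{X}). By Proposition \ref{forms}(i),
$$X(s(t))=X(s(t_0))+\nu|\Orb|(t-t_0)\log\pi+\sum_{p\in S}\ord_p\Big(\frac{R(t)}{R(t_0)}\Big)\log p.$$
This expresses $X(s(t))$ as an integral combination of the $|S|+2$ numbers $X(s(t_0))$, $\log\pi$ and $\log p$ for $p\in S$. By Corollary \ref{height} the coefficients have absolute value at most $w^5$.

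Thus hypothesis (c) of Proposition \ref{count} holds for $A=s(\mathcal{B}')$, with $r=|S|+2$. Hypothesis (a) was noted after (\ref{X}). Hypothesis (b) is Proposition \ref{coefficient} with $\delta=\theta/10$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $S$ be the finite set of primes satisfying condition (b) of the theorem, and take $\theta=1/4$. Then $\mathcal{B}$ consists of all $t\in\T_\nu$ with $s(t)\geq w/4$. There are at least $w/5$ of these when $w$ is large. Theorem \ref{main} gives
$$|S|\geq c_1\frac{w\log\log w}{\log w}$$
with an absolute $c_1>0$. Put $c=c_1/3$. For large $w$ there are at most $2cw\log\log w/\log w$ primes up to $cw\log\log w$. The remaining primes of $S$ satisfy (a), and there are at least $cw\log\log w/\log w$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $y(w)\geq w$. Let $S$ be the set of primes up to $y(w)$, so that $|S|\ll y(w)/\log w$. Fix $\theta\in(0,1)$. At most $\theta w+1$ points of $\T_\nu$ have $s(t)<\theta w$. By Theorem \ref{main}, for $w$ large in terms of $\theta$ the number of exceptional $t$ is at most
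$$\theta w+1+O\Big(\frac{y(w)}{\log\log w}+\frac{w}{(\log w)^{5/12}}\Big)=\theta w+o(w),$$
uniformly in $f$. Since $\theta$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For fixed $w$, the map $(j,k)\mapsto j+k$ is a bijection from the pairs with $k\geq6$ onto $\T_1$. There are at most three other pairs. Apply Theorem \ref{T2} with $y(w)=2w$ to one form in each large weight, and sum over $w\leq X$.
\end{proof}

\end{document}
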